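\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{facts}[thm]{Facts}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
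\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\be}{\begin{enumerate}[(1)]}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title{The isomorphism problem for the\\ Guionnet-Jones-Shlyakhtenko $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Guionnet-Jones-Shlyakhtenko (GJS) $C^*$-algebras of planar algebras by $K$-theory, with no restriction on the depth or the principal graph.
The zeroth algebra remembers exactly the ring of quantum dimensions and the rank of the group of relations among them.
This follows from an equivariant theorem: the GJS construction, together with its action of the tensor category of projections, is independent of the generating object.
We also determine the Cuntz semigroup of these algebras, and when they have real rank zero.
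\end{abstract}

\section{Introduction}

Let $\cP_\bullet$ be a (sub)factor planar algebra with modulus $\delta>1$, principal graph $\Gamma$, and quantum dimension weighting $\mu$.
Guionnet, Jones, and Shlyakhtenko \cite{GJS} attached to it a tower of graded algebras whose von Neumann completions have standard invariant $\cP_\bullet$.
Hartglass and Penneys \cite{HP1,HP2} studied the norm completions $\cA_k=\cA_k(\cP_\bullet)$.
They proved that these are simple and monotracial with stable rank 1, that $K_1=0$, and that $K_0$ is the free abelian group on $V(\Gamma)$, strictly ordered by $\mu$.
They asked for the Cuntz semigroup of $\cA_0$, and for a criterion for real rank zero.

These results compute the Elliott invariant of $\cA_k$, but do not say whether it is complete.
For the planar algebra of non-commutative polynomials in $n$ variables, $\cA_0$ is the algebra $\cQ_n$ generated by $n$ free semicircular elements, and its invariant does not depend on $n$.
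Completeness therefore contains the free group factor problem.
That problem was recently solved by OpenAI \cite{OAI}, and Shlyakhtenko \cite{Sh26} then proved that $\cQ_n\cong\cQ_2$ for $2\leq n\leq\infty$.
We show that the invariant is complete for all GJS $C^*$-algebras.

\begin{alphathm}\label{thm:Classification}
Let $\cP^1_\bullet,\cP^2_\bullet$ be (sub)factor planar algebras with moduli greater than $1$, and let $k,l\geq0$.
Every isomorphism $K_0(\cA_k(\cP^1_\bullet))\to K_0(\cA_l(\cP^2_\bullet))$ which preserves the class of the unit and the pairing with the tracial state is induced by an isomorphism $\cA_k(\cP^1_\bullet)\to\cA_l(\cP^2_\bullet)$.
\end{alphathm}

For $\cA_0$, the invariant can be simplified.
Let $R(\cP_\bullet)$ be the image of $\mu:\Z[V(\Gamma)]\to\R$, which is a ring, and let $\nu(\cP_\bullet)\in\{0,1,\dots,\infty\}$ be the rank of its kernel.

\begin{alphathm}\label{thm:Invariant}
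The following are equivalent:
\be
\item $\cA_0(\cP^1_\bullet)\cong\cA_0(\cP^2_\bullet)$.
\item $\cA_0(\cP^1_\bullet)$ and $\cA_0(\cP^2_\bullet)$ are strongly Morita equivalent.
\item $R(\cP^1_\bullet)=R(\cP^2_\bullet)$ and $\nu(\cP^1_\bullet)=\nu(\cP^2_\bullet)$.
\ee
\end{alphathm}

We also answer the two questions of Hartglass and Penneys.

\begin{cor*}
$\cA_0$ has strict comparison, and its Cuntz semigroup is $K_0(\cA_0)^+\sqcup(0,\infty]$.
It has real rank zero if and only if some quantum dimension $\mu(\alpha)$ is not an integer.
\end{cor*}

Our main tool is a stronger, equivariant statement.
Let $\cC$ be the tensor category of projections of $\cP_\bullet$, and let $X\in\cC$ be the strand.
The semifinite GJS algebra can be formed with its top strings labelled by any real object $H$ of $\cC$.
We call the result $\cA^H$.
The category acts on $\cA^H$ by adding strings underneath a diagram, and this action encodes the GJS tower and the bimodules of \cite{HHP}.

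\begin{alphathm}\label{thm:Absorption}
For every finite or infinite sequence $Y_1,Y_2,\dots$ of real objects of $\cC$, the inclusion $\cA^X\subset\cA^{X\oplus Y_1\oplus Y_2\oplus\cdots}$ is a point-norm limit of $\cC$-equivariant isomorphisms.
In particular, up to equivariant isomorphism, $\cA^X$ depends only on $\cC$, and not on the planar algebra presenting $\cC$.
\end{alphathm}

For instance, all quasi-free actions of a compact group on the algebras $\cQ_n$, $2\leq n<\infty$, coming from faithful representations are conjugate (Corollary \ref{cor:Groups}).
The assumption $\delta>1$ cannot be dropped, since $\cQ_1$ is abelian.

The closest earlier results are the following.
Shlyakhtenko \cite{Sh26} proved that a reduced free product of two tracial algebras containing Haar unitaries freely absorbs $\cQ_\infty$.
Building on Hirshberg and Phillips \cite{HiP}, Elliott, Li, and Niu \cite{ELN} classified reduced free products of nuclear UCT algebras which absorb $\cQ_\infty$, along with their corners.
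For many graphs, $\cA_0$ is known to split as a free product over the scalars \cite[Section 5.1]{HP2}.
These theorems then offer another route to cases of Theorem \ref{thm:Classification}, and strict comparison is also accessible through \cite{FKOP}.
None of these results takes the action of $\cC$ into account.
We use none of them in the proofs, and Theorem \ref{thm:Absorption} for the trivial category gives another proof that $\cQ_n\cong\cQ_2$.

We do use their ideas.
That a flow can barely move the generators while moving a long word a long way is the key observation of \cite{OAI}.
Rotating such a word into a new semicircular variable, and then intertwining, is the strategy of \cite{Sh26}.
There the rotation is made in one step, by a derivation which conjugates one of two free Haar unitaries and fixes the other.
We know of no such derivation compatible with $\cC$ in general.
Instead, we make many small rotations, each toward a new and much longer Wick word.
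A rotation through an angle $t$ shrinks what is left of the new variable by a factor $1-t^2/4$, with a relative error $O(t^3)$, so the total error is $O(t)$.

\subsection{Outline}

Section \ref{sec:GJS} defines the algebras $\cA^H$.
Section \ref{sec:Flows} gives operator norm estimates for derivations, and Section \ref{sec:Words} constructs the long words.
We prove Theorem \ref{thm:Absorption} in Section \ref{sec:Absorption}.
The remaining results are proved in Section \ref{sec:Classification}, which ends with examples.

\subsection{Future research}

We only treat weighted graphs which come from planar algebras.
It would be interesting to extend the classification to all the free graph algebras of \cite{H}.
We also use the trace throughout, and we do not know whether Theorem \ref{thm:Absorption} holds for non-spherical planar algebras.

\section{The GJS algebra of a real object}\label{sec:GJS}

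\subsection{Real objects}

We follow \cite{BHP,HP2} for planar algebras.
The category $\cC$ of projections of $\cP_\bullet$, completed under direct sums, is a spherical unitary tensor category.
We take a strict model with countably many objects.
We write $UV$ for $U\otimes V$, and $\Tr$ for the non-normalized spherical trace.
When $\cP_\bullet$ is shaded, the unit is $\one=\one_+\oplus\one_-$, and $X$ is the sum of the strand with its two shadings.
With this convention, Sections \ref{sec:GJS}--\ref{sec:Absorption} treat both cases at once.

\begin{defn}
A \underline{real object} is an object $H$ with a morphism $u_H:\one\to HH$ such that $(u_H,u_H)$ is a standard solution of the conjugate equations.
Thus $H$ can be drawn as an unoriented string, with cup $u_H$.
Direct sums of real objects are real, and so is $H^n$, with nested cups.
For a morphism $f$ between tensor products of real objects, $\bar f$ denotes the rotation of $f^*$ by $\pi$.
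We have $\overline{f\otimes g}=\bar g\otimes\bar f$.
\end{defn}

The strand $X$ is real, $u_X^*u_X=\delta\id_\one$, and every simple object occurs in a power of $X$.
A \underline{flattening} of a morphism is a morphism obtained by bending some of its legs between the source and the target.
Bending one leg labelled $H$ changes the norm by a factor of at most $\|u_H\|$, and rotation by $\pi$ is isometric.
Since simple objects have dimension at least $1$, every flattening of $f$ has norm at most $\|f\|_2=\Tr(f^*f)^{1/2}$.

\subsection{The algebras $\cA^H$}

We use the filtered convention of \cite{JSW,HP2}.

\begin{defn}
For a real object $H$, put
$$
\Gr^H_{U,V}=\bigoplus_{n\geq0}\cC(V\to UH^n)
\qquad\text{and}\qquad
\Gr^H=\bigoplus_{U,V\in\cC}\Gr^H_{U,V}.
$$
An element of the $n$-th summand is a \underline{word} of degree $n$, and its $H$-legs are its \underline{letters}.
For words $x\in\Gr^H_{U,V}$ and $y\in\Gr^H_{V,W}$ of degrees $n$ and $m$, set
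$$
xy=\sum_{j=0}^{\min(n,m)}(\id_{UH^{n-j}}\otimes u_{H^j}^*\otimes\id_{H^{m-j}})(x\otimes\id_{H^m})y,
\qquad
x^\dagger=(x^*\otimes\id_{H^n})(\id_U\otimes u_{H^n}).
$$
Products of non-composable elements vanish.
Let $E$ be the projection onto degree $0$, and write $\Tr$ for $\Tr\circ E$.
The completion of $\Gr^H$ on its Fock module is $\cA^H$, with corners $\cA^H_{U,V}$, and $\cB\subset\cA^H$ is the closure of the degree $0$ part.
For an infinite direct sum $H$, we take the inductive limit.

The category acts by $\iota_W(x)=\id_W\otimes x\in\Gr^H_{WU,WV}$.
A linear map is \underline{equivariant} if it is a $\cB$-bimodule map which commutes with each $\iota_W$.
Equivariant homomorphisms are also required to fix $\cB$ and preserve $\Tr$.
\end{defn}

The GJS algebra $\cA_k$ is $\cA^X_{X^k,X^k}$, and the inclusion $\cA_k\subset\cA_{k+1}$ is $\iota_X$.
In the shaded case, this corner is $\cA_{k,+}\oplus\cA_{k,-}$.

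\begin{nota}
Let $s_H\in\Gr^H_{\one,H}$ be $\id_H$, viewed as a word of degree $1$.
The elements $\iota_W(s_H)$ and the morphisms of $\cC$ generate $\Gr^H$.
We omit $\iota_W$ when it is forced by the neighboring factors.
In particular, $g\in\cA^H_{\one,\one}$ acts in every corner.
It commutes with $\cB$, so traciality gives $E(gx)=E(xg)$.
The number operator $N$ multiplies a word by its degree.
\end{nota}

The next facts are the usual properties of operator-valued semicircular systems \cite{Sh99,HP1}.

\begin{facts}\label{facts:Fock}
\mbox{}
\be
\item
$\Tr$ is a faithful trace on $\cA^H$, so $\|x\|=\lim_n\Tr((x^\dagger x)^n)^{1/2n}$ for $x\in\Gr^H$.
Hence trace preserving $*$-homomorphisms defined on $\Gr^H$ are isometric, and each $\iota_W$ is contractive.
\item
$\cA^H$ lies in the Pimsner-Toeplitz algebra of its degree $1$ part.
A word $x:V\to UH^n$ acts as $\sum_{j=0}^nx_j$, where $x_j$ annihilates $j$ letters and creates $n-j$ letters by means of the flattening $VH^j\to UH^{n-j}$.
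Thus
\begin{equation}\label{eq:Flatten}
\|x\|\leq\sum_j\|x_j\|\leq(n+1)\|x\|_2.
\end{equation}
\item
$\cA^{H\oplus K}$ is the reduced free product of $\cA^H$ and $\cA^K$, amalgamated over $\cB$.
The expectation $E_H$ onto $\cA^H$ kills the words which contain a $K$-letter.
\item
Let $\cX(H,K)\subset\Gr^{H\oplus K}$ be the span of the words with exactly one $K$-letter, with inner product $\ip{y}{z}=E_H(y^\dagger z)$ and norm $|y|=\|\ip{y}{y}\|^{1/2}$.
Each element of a corner of $\cX(H,K)$ has the form $as_Kb$ with $a,b\in\Gr^H$, and
\begin{equation}\label{eq:RowColumn}
\|y\|\leq|y|+|y^\dagger|.
\end{equation}
The algebra $\Gr^{H\oplus K}$ is the tensor algebra of $\cX(H,K)$ over $\Gr^H$.
Wick products identify the $j$-th tensor power with the span of the words with exactly $j$ $K$-letters.
\ee
\end{facts}

We abbreviate $\cX(X,K)$ to $\cX_K$.
For a bimodule map $T$ between such spaces, $\|T\|$ always denotes its norm for $\|\cdot\|_2$.
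Applying $T$ to $yb$ for all $b\in\Gr^X$ shows that $\ip{Ty}{Ty}\leq\|T\|^2\ip{y}{y}$.

The \underline{free graph algebra} $\cS(\Gamma)$ is the compression of $\cA^X$ to one representative $p_\alpha$ of each vertex of $\Gamma$.
In the shaded case, $\Gamma$ is whichever of the two principal graphs belongs to the algebra under discussion.

\begin{facts}[\cite{HP1,HP2}]\label{facts:HP}
\mbox{}
\be
\item
Each $\cA_k$ (each $\cA_{k,\pm}$ in the shaded case) is simple, and has a unique tracial state and stable rank 1.
It is a full corner of $\cS(\Gamma)\otimes\cK$, and $\cA_0=p_\star\cS(\Gamma)p_\star$.
\item
$K_0(\cS(\Gamma))$ is free abelian on the classes $[p_\alpha]$, and $\Tr(p_\alpha)=\mu(\alpha)$.
A nonzero class is positive if and only if its trace is strictly positive.
\ee
\end{facts}

\section{Derivations and flows}\label{sec:Flows}

The first lemma is Voiculescu's exponentiation of divergence-free vector fields \cite{Voi}.
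We include the proof in our setting.

\begin{lem}\label{lem:Flow}
Let $D$ be an equivariant $*$-derivation of $\Gr^H$ with $\Tr\circ D=0$.
There is a one-parameter group $e^{tD}$ of equivariant automorphisms of $\cA^H$ such that $\frac{d}{dt}e^{tD}(x)=e^{tD}(Dx)$ in norm for $x\in\Gr^H$.
\end{lem}
\begin{proof}
Give the monomial $c_0\iota_{W_1}(s_H)c_1\cdots\iota_{W_n}(s_H)c_n$, with $c_i\in\cB$, length $n$ and weight $\|s_H\|^n\prod\|c_i\|$.
Write $Ds_H$ as a sum of monomials of length at most $\ell\geq1$, with total weight $C\|s_H\|$.
By equivariance, a monomial $x$ of length $n$ and weight $w$ satisfies $\|D^jx\|\leq wC^j\prod_{i<j}(n+i\ell)$.
So $\sum_jt^jD^jx/j!$ converges absolutely for $|t|<1/(C\ell)$, a range independent of $x$.
The sum is a trace preserving equivariant $*$-homomorphism, so it extends to $\cA^H$.
Absolute convergence gives the group law near $0$, and hence a group of automorphisms.
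\end{proof}

\begin{lem}\label{lem:Bogoliubov}
Let $B$ be an equivariant $\Gr^X$-bimodule map on $\cX_K$ which commutes with $\dagger$, and which is bounded and skew-adjoint for $\|\cdot\|_2$.
Let $\beta$ be the derivation of $\Gr^{X\oplus K}$ which vanishes on $\Gr^X$ and extends $B$.
Then $\Tr\circ\beta=0$, and $\|\beta x\|\leq k\|B\|\|x\|$ whenever $x$ is a sum of words with at most $k$ $K$-letters.
\end{lem}
\begin{proof}
Since $B$ is a skew-adjoint module map, $\ip{By}{z}+\ip{y}{Bz}=0$.
By the recursion defining Wick products, $\beta$ acts on the $j$-th tensor power of $\cX_K$ as $\sum1\otimes\cdots\otimes B\otimes\cdots\otimes1$.
Hence $\Tr\circ\beta=0$, and $\|\beta^jx\|_2\leq(k\|B\|)^j\|x\|_2$.
For $a,b\in\Gr^{X\oplus K}$, the function $t\mapsto\Tr(a^\dagger e^{t\beta}(x)b)$ therefore extends to an entire function of exponential type at most $k\|B\|$.
By Lemma \ref{lem:Flow}, it is bounded on $\R$ by $\|a\|_2\|x\|\|b\|_2$.
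Bernstein's inequality bounds its derivative at $0$ by $k\|B\|\|a\|_2\|x\|\|b\|_2$.
\end{proof}

Now let $H'$ be a second copy of $H$, whose letters we call primed.
Let $\rho$ be the equivariant derivation of $\Gr^{H\oplus H'}$ with $\rho(s_H)=s_{H'}$ and $\rho(s_{H'})=-s_H$.
It acts on a word one letter at a time, and $e^{\e\rho}$ rotates every letter through the angle $\e$.
Note that $E_H\rho^2=-N$ on $\Gr^H$.

\begin{lem}\label{lem:Rotation}
There is a universal constant $C$ such that for all $x\in\Gr^H$ and $z\in\cX(H,H')$ of degree at most $n$,
$$
\|\rho x\|\leq C\sqrt n\,\|x\|\qquad\text{and}\qquad\|E_H\rho z\|\leq C\sqrt n\,\|z\|.
$$
\end{lem}
\begin{proof}
We first bound $e^{N/n}$ on elements of degree at most $n$, using the method of Houdayer and Ricard \cite{HR} for radial multipliers.
Let $\mathsf v$ be the unilateral shift.
By the universal property of the Pimsner-Toeplitz algebra \cite{Pim}, tensoring each creation operator with $\mathsf v$ defines a $*$-homomorphism.
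It sends a word $x$ of degree $d$ to $\sum_jx_j\otimes\mathsf v^{d-j}\mathsf v^{*j}$.
For $|\zeta|<1$, let $\eta_\zeta=(\zeta^i)_{i\geq0}\in\ell^2$.
The functional $(1-\zeta^2)\ip{\eta_{\bar\zeta}}{\,\cdot\,\eta_\zeta}$ takes the value $\zeta^d$ on $\mathsf v^{d-j}\mathsf v^{*j}$.
Slicing with it gives
$$
\|\zeta^Nx\|\leq\frac{|1-\zeta^2|}{1-|\zeta|^2}\|x\|\qquad(x\in\Gr^H).
$$
For $\zeta_r=e^{(-1+ir)/n}$ with $r\in\R$, this ratio is at most $4(1+|r|)$.
Fix a Schwartz function $\varphi$ with $\int\varphi(r)e^{irt}dr=e^{2t}$ for $0\leq t\leq1$.
In degrees at most $n$, we have $e^{N/n}=\int\varphi(r)\zeta_r^N\,dr$, which is bounded independently of $n$.

Choose $\e\in(0,\pi/2)$ with $\cos\e=e^{-1/n}$, so that $\cot\e\leq\sqrt n$.
Let $\Pi$ be the projection onto the words with exactly one primed letter.
It has norm at most $2$ by \eqref{eq:RowColumn}, since it is orthogonal for the $\cA^H$-valued inner product and commutes with $\dagger$.
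Checking on words, we find
$$
\rho x=\cot\e\;\Pi e^{\e\rho}(e^{N/n}x)
\qquad\text{and}\qquad
E_H\rho z=\cot\e\;e^{N/n}E_He^{\e\rho}(z).
$$
Both estimates follow.
\end{proof}

\section{Long words}\label{sec:Words}

In this section, $Y$ is a nonzero real object which is contained in some power of $X$.
We put $s=s_Y$ and $H=X\oplus Y$, so that $H'=X'\oplus Y'$.
Each $f\in\Gr^X_{\one,Y}$ defines an equivariant bimodule map
$$
T_f:\cX_Y\to\cX_{X'},\qquad T_f(asb)=a\rho(f)b.
$$
It commutes with $\dagger$ when $\bar f=f$.
Our goal is the following proposition.

\begin{prop}\label{prop:Words}
For $L$ in an infinite set of positive integers, there are $P_L=\bar P_L\in\Gr^X_{\one,Y}$ of degree at most $2L$ such that, with $T_L=L^{-1/2}T_{P_L}$, the following hold.
\be
\item $\sup_L\|P_L\|<\infty$ and $\|L^{-1}NP_L-P_L\|\to0$.
\item $\sup_L\|T_L\|<\infty$.
\item For $y$ in any corner of $\cX_Y$, $\ip{T_Ly}{T_Ly}$ converges in norm, and its limit is at least $\ip{y}{y}$.
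\ee
\end{prop}

\subsection{Spread words}

\begin{defn}
Put $\kappa=2^{-1/16}$.
Arrange the $n+1$ legs of $f:Y\to X^n$ around a circle.
We call $f$ \underline{$C$-spread} if, whenever the circle is cut into two arcs containing $\ell$ and $n+1-\ell$ legs, the corresponding flattening has norm at most $C\kappa^{\min(\ell,n+1-\ell)}$.
\end{defn}

\begin{lem}\label{lem:Spread}
If $f:Y\to X^n$ is $C$-spread, then $\|f\|\leq C'$ in $\cA^X$ and $\|T_f\|\leq C'\sqrt n$, where $C'$ depends only on $C$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:Flatten}.
For the second, expand $a\rho(f)b$.
A term is specified by the numbers $i,j$ of letters of $f$ which are contracted with $a,b$, and by the position $k$ of the primed letter, where $i<k\leq n-j$.
Put $i_1=k-i-1$ and $j_1=n-j-k$.
The corresponding summand of $T_f$ applies a flattening of $f$ to replace the subword $X^iYX^j$ by $X^{i_1}X'X^{j_1}$.
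The two arcs of this flattening have $i+j+1$ and $i_1+j_1+1$ legs.

Sort the summands into families, according to $(i,j)$ if $i+j\leq i_1+j_1$, and according to $(i_1,j_1)$ otherwise.
Within a family, a summand $T_{(k)}$ is determined by $k$, and the shorter arc has a constant size $\ell$.
There are at most $2\ell$ families for each $\ell$.

Take two members of a family, and put $r=|k-k'|$.
Consider $T_{(k)}^*T_{(k')}$ for a family of the first kind, and $T_{(k)}T_{(k')}^*$ for one of the second kind.
This operator shifts the position of the distinguished letter by $r$, so it respects the orthogonal decomposition by letter patterns.
On each pattern, it is zero or acts on a subword as
$$
(\id_{X^r}\otimes g_2)(g_1\otimes\id_{X^r}),\qquad g_1:U\to X^rW,\quad g_2:WX^r\to V,
$$
or as the mirror image of this.
Here $g_1,g_2$ are flattenings of $f$ or $f^*$ with an arc of size $\ell$, so the norm is at most $C^2\kappa^{2\ell}$.
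Bending the strings $W$ rewrites the same morphism as
$$
(g_1'\otimes\id_V)(\id_U\otimes g_2'),\qquad g_1':U\bar W\to X^r,\quad g_2':X^r\to\bar WV.
$$
So the norm is also at most $C^2\kappa^{2\min(r,n+1-r)}$.
Taking the geometric mean of the two bounds gives
$$
\Big\|\sum_kT_{(k)}\Big\|^2\leq C^2\kappa^\ell\sum_{k,k'}\kappa^{\min(|k-k'|,\,n+1-|k-k'|)}\leq C''n\kappa^\ell.
$$
Since $\sum_\ell2\ell\kappa^{\ell/2}<\infty$, we can sum over the families.
\end{proof}

\subsection{The construction}

Let $u=\delta^{-1/2}u_X$, let $e=uu^*$ be the Jones projection, and put $e^\perp=\id_{X^2}-e$.
Since $\delta>1$, we can form the isometry $w=(\delta^2-1)^{-1/2}(e^\perp\otimes e^\perp)u_{X^2}$.
Define self-conjugate isometries $\one\to X^8$ by
$$
\xi_0=u\otimes u\otimes u\otimes u,\qquad\xi_1=u\otimes w\otimes u,\qquad\omega=w\otimes w.
$$
We call $\xi_0,\xi_1$ the \underline{blocks} and $\omega$ the \underline{marker}.
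The two blocks are orthogonal.
For $I\in\{0,1\}^k$, let $\xi_I$ be the corresponding tensor product of blocks.

In $\Gr^X_{\one,\one}$, write
\begin{equation}\label{eq:h}
2^{-k}\sum_{I\in\{0,1\}^k}\xi_I\xi_I^\dagger=\sum_{i=0}^{8k}h_i,
\end{equation}
where $h_i$ is a word of degree $2i$.
The word $h_i$ does not depend on $k\geq i/8$, and $h_0=1$.
We have $\|h_{8k}\|_2=2^{-k/2}\|1\|_2$, and each $h_i$ is obtained from some $h_{8k}$ by attaching at most seven caps.
By \eqref{eq:Flatten}, $h=\sum_ih_i$ converges in norm.
It is positive, and $E(h)=1$.
By Facts \ref{facts:HP}, $\cA^X_{\one,\one}$ is simple, or a sum of two simple algebras on each of which $h$ is nonzero.
We may therefore fix $g_1,\dots,g_d\in\Gr^X_{\one,\one}$ with
\begin{equation}\label{eq:lambda}
\lambda:=\sum_{\sigma=1}^dg_\sigma hg_\sigma^\dagger\geq1.
\end{equation}

Choose an isometry $v$ from $Y$ to a power of $X$.
Then $z=2^{-1/2}(\xi_0\otimes v\otimes\xi_1+\xi_1\otimes\bar v\otimes\xi_0)$ is a self-conjugate isometry.
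Choose distinct binary strings $I_1,\dots,I_d$ of equal length, and put $z^{\sigma\tau}=\xi_{I_\sigma}\otimes z\otimes\bar\xi_{I_\tau}$.
These are isometries $Y\to X^q$ with orthogonal ranges, and $\overline{z^{\sigma\tau}}=z^{\tau\sigma}$.

\begin{defn}
For large $m$, put $L=32m+16+q$, and define
$$
F^{\sigma\tau}=2^{-m}\sum_{I,J\in\{0,1\}^m}\xi_I\otimes\omega\otimes\xi_J\otimes z^{\sigma\tau}\otimes\xi_I\otimes\omega\otimes\xi_J,
\qquad
P_L=\sum_{\sigma,\tau}g_\sigma F^{\sigma\tau}g_\tau^\dagger.
$$
Since $\overline{F^{\sigma\tau}}=F^{\tau\sigma}$, we have $\bar P_L=P_L$.
\end{defn}

\begin{lem}\label{lem:PSpread}
The words $F^{\sigma\tau}$, and the homogeneous components of $P_L$, are $C$-spread for a constant $C$ independent of $L$.
\end{lem}
\begin{proof}
At the cost of a constant, we may move the two cuts so that they do not pass through a block, a marker, or the $X$-legs of $z^{\sigma\tau}$.
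The $4m$ blocks indexed by $I$ and $J$ form $2m$ antipodal pairs on the circle, each in the state $2^{-1/2}(\xi_0\otimes\xi_0+\xi_1\otimes\xi_1)$.
Up to isometries and coisometries, the flattening is a scalar matrix tensored with $\id_Y$, $u_Y$, or $u_Y^*$.
Each pair separated by the cut contributes a factor $2^{-1/2}$ to the norm of this matrix, and each other pair contributes $1$.
An arc containing $r$ of the blocks separates $\min(r,4m-r)$ pairs.
As a block has $8$ legs, this proves the claim for $F^{\sigma\tau}$.

A component of $P_L$ is a sum of boundedly many words, each obtained from some $F^{\sigma\tau}$ by applying fixed morphisms to its first few and last few letters.
Move the cuts off these letters.
Each flattening is then a flattening of $F^{\sigma\tau}$ composed with morphisms of bounded norm.
\end{proof}

\subsection{The limiting covariance}

\begin{lem}\label{lem:Covariance}
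Let $x\in\Gr^X_{U,V}$, $F=F^{\sigma\tau}$, and $\tilde F=F^{\tilde\sigma\tilde\tau}$.
As $L\to\infty$,
$$
L^{-1}E_X\big(\rho(F)^\dagger x\rho(\tilde F)\big)\longrightarrow\delta_{\sigma,\tilde\sigma}\delta_{\tau,\tilde\tau}\,(E(xh)\otimes\id_Y)\,h\quad\text{in norm.}
$$
\end{lem}
\begin{proof}
We may assume $x$ is a word of degree $r$.
A term of the product survives $E_X$ only if the two primed letters are contracted with each other.
Then $i$ letters of $x$ are contracted with $F^\dagger$, the other $i'=r-i$ are contracted with $\tilde F$, and the next $n\geq1$ letters of $F^\dagger$ and $\tilde F$ are contracted together.
The primed pair can be any of these $n$ pairs.
Hence the left side is $\sum_{i+i'=r}\sum_n\frac nL\,c_{i,i',n}$, where the word $c_{i,i',n}$ is the composite
\begin{equation}\label{eq:Composite}
VY\xrightarrow{\ \tilde F\ }VX^{i'}X^nX^{L-i'-n}\xrightarrow{\ x\ }UX^iX^nX^{L-i'-n}\xrightarrow{\ F^*\ }UYX^{L-i-n}X^{L-i'-n}.
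\end{equation}
The last two arrows use the flattenings $VX^{i'}\to UX^i$ and $X^{i+n}\to YX^{L-i-n}$.

To bend down the last $p\leq L-i'-n$ letters of $c_{i,i',n}$, we replace $\tilde F$ in \eqref{eq:Composite} by its flattening $YX^p\to X^{L-p}$.
By Lemma \ref{lem:PSpread}, the result has norm at most $C_x\kappa^{\min(n,L-n)}\kappa^{\min(p,L-p)}$.
The other flattenings in \eqref{eq:Flatten} are handled by applying the same argument to $c_{i,i',n}^\dagger$.
Summing over $p$, we get
$$
\|c_{i,i',n}\|\leq C_x'\kappa^{\min(n,L-n)}.
$$
The terms with $n\leq L/2$ thus contribute $O(1/L)$.
By dominated convergence, it remains to find the limit of $c=c_{i,i',n}$ when $j=L-i'-n$ is fixed.
The degree of $c$ is then fixed, so its norm in $\cA^X$ is equivalent to its norm as a morphism.
Suppose $Q$ and $\tilde Q$ are projections on the $n$ contracted strings which fix $F$ and $\tilde F$ respectively.
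Inserting them in \eqref{eq:Composite} gives $\|c\|\leq C_{x,j}\|Q\tilde Q\|$.

\underline{Case 1: $i-i'$ is odd.}
Among the first $8m$ letters of $F$ and of $\tilde F$, a cup begins at every position congruent to $1$ or $7$ modulo $8$.
The differences of such positions are $0,\pm2$ modulo $8$, and every odd residue is adjacent to one of these.
So there are $m-O(1)$ disjoint triples of consecutive strings on which a cup of $F$ and a cup of $\tilde F$ share exactly one string.
Let $Q$ and $\tilde Q$ be the products of the corresponding copies of $e$.
Since $\|(e\otimes\id_X)(\id_X\otimes e)\|=\delta^{-1}$, we get $\|c\|=O(\delta^{-m})$.

\underline{Case 2: $i-i'$ is even and nonzero.}
Group the letters into consecutive pairs.
The first marker of $F$ consists of four pairs in the range of $e^\perp$.
They meet four consecutive pairs of $\tilde F$, which lie near its first marker but do not coincide with it.
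Every block begins and ends with a cup, so one of these pairs is in the range of $e$.
Hence $c=0$ for large $m$.

\underline{Case 3: $i=i'$.}
Fix $k$ with $8k\geq\max(i,j)$.
For $m\geq k$, split off the first and last $k$ blocks:
$$
F=2^{-k}\sum_{A,B\in\{0,1\}^k}\xi_A\otimes Z^{\sigma\tau}_{AB}\otimes\xi_B.
$$
The middle factor contains $z^{\sigma\tau}$ and the partners of the blocks in $A$ and $B$.
So the $Z^{\sigma\tau}_{AB}$ are isometries with mutually orthogonal ranges.
Their letters are all contracted in $c$, and therefore
$$
c=\delta_{\sigma,\tilde\sigma}\delta_{\tau,\tilde\tau}\Big(2^{-k}\sum_AE(\xi_A^\dagger x\xi_A)\otimes\id_Y\Big)\cdot\Big(\text{the degree $2j$ part of }2^{-k}\sum_B\xi_B^\dagger\xi_B\Big).
$$
By \eqref{eq:h}, this equals $\delta_{\sigma,\tilde\sigma}\delta_{\tau,\tilde\tau}(E(xh)\otimes\id_Y)h_j$.
Summing over $j$ proves the lemma for even $r$.
For odd $r$, only Case 1 occurs, and $E(xh)=0$.
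\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Words}]
The homogeneous components of $P_L$ have degrees $L+O(1)$.
So (1) and (2) follow from Lemmas \ref{lem:Spread} and \ref{lem:PSpread}.
For (3), write $y=asb$, so that $\ip{y}{y}=b^\dagger(E(a^\dagger a)\otimes\id_Y)b$.
We have
$$
L^{-1/2}\rho(P_L)=L^{-1/2}\sum_{\sigma,\tau}g_\sigma\rho(F^{\sigma\tau})g_\tau^\dagger+O(L^{-1/2}),
$$
and the sum on the right, with its factor $L^{-1/2}$, is bounded by Lemma \ref{lem:Rotation}.
Lemma \ref{lem:Covariance} now gives
$$
\ip{T_Ly}{T_Ly}\longrightarrow\sum_{\sigma,\tau}b^\dagger g_\tau\big(E(g_\sigma^\dagger a^\dagger ag_\sigma h)\otimes\id_Y\big)hg_\tau^\dagger b
=b^\dagger\big(E(a^\dagger a\lambda)\otimes\id_Y\big)\lambda b.
$$
By \eqref{eq:lambda}, $E(a^\dagger a\lambda)-E(a^\dagger a)=E((\lambda-1)^{1/2}a^\dagger a(\lambda-1)^{1/2})\geq0$.
Since $\lambda\geq1$ commutes with $\cB$, the limit is at least $\ip{y}{y}$.
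\end{proof}

\section{Equivariant absorption}\label{sec:Absorption}

\subsection{Small rotations}

We keep the notation of Section \ref{sec:Words}.

\begin{lem}\label{lem:Step}
There are $C,t_0>0$ with the following property.
Let $0<t<t_0$, let $y\in\cX_Y\cap\cA^H_{U,U}$ be self-adjoint, let $\cF\subset\cA^X$ be finite, and let $\e>0$.
Then there are an equivariant automorphism $\theta$ of $\cA^H$, an element $a_1\in\cA^X$, and a self-adjoint $y_1\in\cX_Y\cap\cA^H_{U,U}$ such that
$$
\max_{x\in\cF}\|\theta(x)-x\|<\e,\qquad|y_1|\leq(1-t^2/4)|y|,\qquad\|\theta(y)-a_1-y_1\|\leq Ct^3|y|.
$$
\end{lem}
\begin{proof}
We may assume $y\neq0$ and $\cF\subset\Gr^X$.
Write $P=P_L$ and $T=T_L$.
As in the proof of Lemma \ref{lem:Spread}, $T$ acts by composing with morphisms between letter patterns, and it changes degrees by at most $2L$.
The same is then true of its adjoint $T^*:\cX_{X'}\to\cX_Y$ for $\|\cdot\|_2$, so $T^*$ is equivariant.
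Since $\Tr$ is a trace, $T^*$ is also a bimodule map which commutes with $\dagger$.

Apply Lemma \ref{lem:Bogoliubov} with $K=Y\oplus X'\oplus Y'$, taking $B$ to be $T$ on $\cX_Y$, $-T^*$ on $\cX_{X'}$, and $0$ on $\cX_{Y'}$.
With the resulting derivation $\beta$, define
$$
D=L^{-1/2}E_H\circ(\rho\beta-\beta\rho)\big|_{\Gr^H}.
$$
Since $E_H$ is a trace preserving bimodule map, $D$ is an equivariant $*$-derivation of $\Gr^H$ with $\Tr\circ D=0$.
It raises degrees by at most $2L$, and the number of $Y$-letters by at most $1$.
For $x\in\Gr^H$, both $\rho x$ and $\beta x$ have exactly one primed letter.
So Lemmas \ref{lem:Bogoliubov} and \ref{lem:Rotation} give constants $C_k$, independent of $L$, such that
\begin{equation}\label{eq:DBounded}
\|Dx\|\leq C_k\|x\|\quad\text{if $x$ has degree at most $kL$ and at most $k$ $Y$-letters.}
\end{equation}
Directly from the definition,
$$
Ds=-L^{-1}NP\qquad\text{and}\qquad Dx=L^{-1/2}T^*\rho x\quad(x\in\Gr^X).
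$$
In particular, $DP=T^*Ts$.
For fixed $x\in\Gr^X$, Lemma \ref{lem:Bogoliubov} gives $\|Dx\|=O(L^{-1/2})$.

Now write $y=asb$ and let $L\to\infty$.
By Proposition \ref{prop:Words}(1), $Dy=-aPb+o(1)$.
The error term has degree $O(L)$ and at most two $Y$-letters, so by \eqref{eq:DBounded} it is still $o(1)$ after we apply $D$.
Hence
$$
D^2y=-a(DP)b+o(1)=-T^*Ty+o(1).
$$
For $L\geq\deg y$, \eqref{eq:DBounded} and \eqref{eq:RowColumn} give $\|D^3y\|\leq C|y|$, where $C$ depends on neither $y$ nor $L$.
Put
$$
\theta=e^{tD},\qquad a_1=-t\,aPb,\qquad y_1=y-\tfrac{t^2}{2}T^*Ty.
$$
Since the flow is isometric, Taylor's formula gives $\|\theta(y)-a_1-y_1\|\leq\frac C6t^3|y|+o(1)$, and $\|\theta(x)-x\|\leq t\|Dx\|\to0$ for $x\in\cF$.

Finally, choose $t_0\leq1$ with $t_0\sup_L\|T_L\|\leq1$.
By Proposition \ref{prop:Words}(3),
\begin{align*}
\ip{y_1}{y_1}&=\ip{y}{y}-t^2\ip{Ty}{Ty}+\tfrac{t^4}{4}\ip{T^*Ty}{T^*Ty}\\
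&\leq\ip{y}{y}-\tfrac34t^2\ip{Ty}{Ty}
\leq(1-\tfrac34t^2)\ip{y}{y}+o(1).
\end{align*}
As $1-\frac34t^2<(1-t^2/4)^2$, all three estimates hold for large $L$.
\end{proof}

\begin{prop}\label{prop:Move}
For every finite $\cF\subset\cA^X$ and $\e>0$, there is an equivariant automorphism $\Theta$ of $\cA^{X\oplus Y}$ with $\max_{x\in\cF}\|\Theta(x)-x\|<\e$ and $\dist(\Theta(s),\cA^X)<\e$.
\end{prop}
\begin{proof}
Let $y_0=\left(\begin{smallmatrix}0&s\\s^\dagger&0\end{smallmatrix}\right)$, in the corner of $U=\one\oplus Y$.
Since $\Theta$ will fix $\cB$, it suffices to move $y_0$ close to $\cA^X$.
Fix $t<t_0$ with $4Ct|y_0|<\e/4$.
Starting from $\Theta_0=\id$ and $a_0=r_0=0$, we construct
$$
\Theta_n(y_0)=a_n+y_n+r_n,\qquad a_n\in\cA^X,\quad y_n=y_n^\dagger\in\cX_Y.
$$
Apply Lemma \ref{lem:Step} to $y_n$, the set $\cF\cup\{a_n\}$, and the tolerance $2^{-n-2}\e$, and put $\Theta_{n+1}=\theta\Theta_n$.
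This gives a decomposition with
$$
|y_{n+1}|\leq(1-t^2/4)|y_n|\qquad\text{and}\qquad\|r_{n+1}\|\leq\|r_n\|+2^{-n-2}\e+Ct^3|y_n|.
$$
Summing the geometric series, $\|r_n\|\leq\e/2+4Ct|y_0|<3\e/4$.
Also $\|y_n\|\leq2|y_n|\to0$, and $\Theta_n$ moves $\cF$ by at most $\e/2$.
Take $\Theta=\Theta_n$ for large $n$.
\end{proof}

\subsection{Independence of the generator}

\begin{proof}[Proof of Theorem \ref{thm:Absorption}]
Split each $Y_n$ into the sum of its isotypic components which occur in even powers of $X$, and the complement.
Both summands are real.
Each is contained in a single power of $X$, because $X^q\subset X^{q+2}$ and $X^q\oplus X^q\subset X^{q+8}$.
So we may assume Proposition \ref{prop:Move} applies to each $Y_n$.

Let $M=\cA^{X\oplus Y_1\oplus Y_2\oplus\cdots}$.
By Facts \ref{facts:Fock}(3), an equivariant automorphism of $\cA^{X\oplus Y_n}$ extends to one of $M$ which fixes the other generators.
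We use these to move $s_{Y_1},\dots,s_{Y_n}$ close to $\cA^X$ in turn, at each stage nearly fixing $s_X$ and the approximants already found.
By equivariance, the same estimates hold for the elements $\iota_W(s_{Y_i})$, and so for any given polynomials in the generators.
Thus any finite subset of $M$ can be moved arbitrarily close to $\cA^X$ by an equivariant automorphism which nearly fixes a given finite subset of $\cA^X$.

This is an equivariant form of the approximation property in \cite[Proposition 1.2]{Sh26}, and we finish by the usual one-sided intertwining.
Take dense sequences $(x_j)$ in $\cA^X$ and $(z_j)$ in $M$, and put $\phi_0=\id_M$.
Given $\phi_{n-1}$, choose $\Theta_n$ and $a_{n,j}\in\cA^X$ such that $\|\Theta_n\phi_{n-1}^{-1}(z_j)-a_{n,j}\|<2^{-n}\e$ for $j\leq n$.
We also require that $\Theta_n$ moves $x_1,\dots,x_n$, the earlier $a_{n',j}$, and a prescribed finite set $\cF$ by less than $2^{-n}\e$.
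Put $\phi_n=\phi_{n-1}\Theta_n^{-1}$.
On $\cA^X$, the $\phi_n$ converge pointwise to an equivariant embedding $\phi$ which moves $\cF$ by at most $\e$.
Since $\|\phi(a_{n,j})-z_j\|\leq2^{1-n}\e$, it is onto.

Finally, if $X_1$ and $X_2$ are the strands of two planar algebras with the same category $\cC$, then $\cA^{X_1}\cong\cA^{X_1\oplus X_2}\cong\cA^{X_2}$.
\end{proof}

\begin{cor}
For odd $k$, the GJS tower of the $k$-cabling of $\cP_\bullet$ is isomorphic to the tower $\cA_0\subset\cA_k\subset\cA_{2k}\subset\cdots$ of $\cP_\bullet$.
The same holds for the von Neumann completions.
\end{cor}
\begin{proof}
The cabling has category $\cC$ and strand $X^k$.
An equivariant isomorphism $\cA^{X^k}\to\cA^X$ preserves the trace and the corners of the objects $X^{kn}$, and it commutes with $\iota_{X^k}$.
\end{proof}

\begin{cor}\label{cor:Groups}
Let $X_1,X_2$ be faithful orthogonal representations of a compact group $G$, of finite dimensions $n_1,n_2\geq2$.
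Then the associated quasi-free actions of $G$ on $\cQ_{n_1}$ and $\cQ_{n_2}$ are conjugate.
\end{cor}
\begin{proof}
Both representations are real generators of $\cC=\operatorname{Rep}(G)$, and $\cA^{X_i}_{U,V}=(B(V,U)\otimes\cQ_{n_i})^G$.
The entries of the row $s_{X_i}$ are the semicircular generators of $\cQ_{n_i}$.
Let $\phi:\cA^{X_1}\to\cA^{X_2}$ be an equivariant isomorphism.
It preserves $\dagger$, $E$, and the $\iota_W$, so the entries of $\phi(s_{X_1})$ are self-adjoint and have the same joint moments as those of $s_{X_1}$.
They therefore define a $G$-equivariant embedding $\Psi:\cQ_{n_1}\to\cQ_{n_2}$ with $\phi=\id\otimes\Psi$.
Since $s_{X_2}$ lies in the range of $\phi$, $\Psi$ is onto.
\end{proof}

\section{Classification}\label{sec:Classification}

\subsection{The complete graph}

\begin{defn}
Let $B$ be a separable $C^*$-algebra with an increasing approximate unit of projections $(p_n)$ and a faithful, densely defined, lower semicontinuous trace $\Tr$.
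For a countable set $I$, let $\Phi_I(B)$ be generated by $B$ and a $B$-valued semicircular family \cite{Sh99}, written formally as $aS_ib$ for $i\in I$ and square-integrable $a,b\in B$, with
$$
(aS_ib)^*=b^*S_ia^*\qquad\text{and}\qquad E(aS_ib\cdot a'S_jb')=\delta_{i,j}\Tr(ba')\,ab'.
$$
It is the closed union of the reduced free products $p_nBp_n*C^*(p_nS_ip_n:i\in I)$, and $\Tr\circ E$ is a faithful trace on it.
We write $\Phi(B)$ when $I$ is infinite and its name is irrelevant.
\end{defn}

Comparing moments gives the following standard properties.

\begin{facts}\label{facts:Phi}
\mbox{}
\be
\item
A trace preserving embedding $\phi$ induces an embedding $\Phi_I(\phi)$, given by $aS_ib\mapsto\phi(a)S_i\phi(b)$.
It is an isomorphism if $\phi$ is.
Bijections of index sets induce isomorphisms fixing $B$.
Rescaling $\Tr$ only rescales the $S_i$.
\item
$\Phi_J(\Phi_I(B))=\Phi_{I\sqcup J}(B)$.
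\item
$\Phi(B\otimes\cK)\cong\Phi(B)\otimes\cK$ by an isomorphism fixing $B\otimes\cK$.
The generators on the right are the normalized real and imaginary parts of the matrix entries of the $S_i$.
\ee
\end{facts}

\begin{prop}\label{prop:Complete}
Give $C_0(V(\Gamma))$ the trace $\mu$.
Then $\cS(\Gamma)\cong\Phi(C_0(V(\Gamma)))$ by a trace preserving isomorphism which fixes every $p_\alpha$.
\end{prop}
\begin{proof}
Let $Y_1,Y_2,\dots$ list each power of $X$ infinitely often, and put $H=X\oplus Y_1\oplus Y_2\oplus\cdots$.
By Theorem \ref{thm:Absorption}, $\cS(\Gamma)$ is isomorphic to the compression of $\cA^H$ to the vertices.
This compression is generated by the $p_\alpha$ and the degree $1$ words $\beta\to\alpha H$, which form a $C_0(V(\Gamma))$-valued semicircular family.
Since $\Gamma$ is connected, the space of such words is infinite dimensional for all $\alpha,\beta$.
Choose orthogonal bases $(g_i^{\alpha\beta})_i$ with $(g_i^{\alpha\beta})^\dagger=g_i^{\beta\alpha}$ and $\|g_i^{\alpha\beta}\|_2^2=\mu(\alpha)\mu(\beta)$.
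They have the same covariance as the elements $p_\alpha S_ip_\beta$.
\end{proof}

\begin{cor}\label{cor:Cuntz}
$\cA_0\cong\cA_0*\cQ_\infty$.
Consequently, $\cA_0$ is selfless and has strict comparison, its Cuntz semigroup is $K_0(\cA_0)^+\sqcup(0,\infty]$, and it has real rank zero if and only if $\mu(V(\Gamma))\not\subset\Z$.
\end{cor}
\begin{proof}
In $p_\star\Phi(C_0(V(\Gamma)))p_\star$, the loops $p_\star S_{2i}p_\star$ generate a copy of $\cQ_\infty$ which is free from the corner generated by the remaining edges.
There are still infinitely many remaining edges between any two vertices, so this corner is again isomorphic to $\cA_0$.

Thus $\cA_0$ is an infinite tracial free product in which infinitely many factors contain a unitary of trace zero.
By Robert \cite[Theorems 2.8 and 3.1]{Rob}, such an algebra is selfless, and has strict comparison and a unique quasitracial state.
Together with stable rank 1, this implies that non-compact Cuntz classes are determined by their rank, and every rank in $(0,\infty]$ occurs \cite{Th}.
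By Dykema and R{\o}rdam \cite{DR}, such an algebra has real rank zero if the trace of its $K_0$-group is dense in $\R$.
This group is $R(\cP_\bullet)$.
It is a ring, since the product of two quantum dimensions is the dimension of $\alpha\beta$, $\beta\alpha$, or $\alpha\bar\beta$, as the shading requires.
So it is either dense or equal to $\Z$.
In the latter case $\cA_0$ is projectionless, and does not have real rank zero.
\end{proof}

\subsection{Lifting isomorphisms of $K$-theory}

For $i=1,2$, let $D_i=C_0(V(\Gamma_i))\otimes\cK$, with its trace given by a positive multiple of $\mu_i$, and let $M_i=\Phi(D_i)$.
By Proposition \ref{prop:Complete} and Facts \ref{facts:Phi}, $M_i\cong\cS(\Gamma_i)\otimes\cK$ and $\Phi(M_i)\cong M_i$, by isomorphisms fixing $D_i$.
We use Facts \ref{facts:HP} to identify the $K_0$-groups of all these algebras with $K_0(D_i)$.
The next proof follows the method of \cite{HiP,ELN}: we correct a map by a unitary on one free factor, and extend the correction by the identity on the others.

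\begin{thm}\label{thm:Stable}
Every trace preserving isomorphism $\gamma:K_0(M_1)\to K_0(M_2)$ is induced by a trace preserving isomorphism $M_1\to M_2$.
\end{thm}
\begin{proof}
Each $\gamma[p_\alpha]$ has positive trace, so it is the class of a projection.
Since $M_2$ is stable, there is an embedding $D_1\to M_2$ inducing $\gamma$, and any such embedding preserves the trace.
Similarly, fix an embedding $\psi:D_2\to M_1$ inducing $\gamma^{-1}$.

Call $f:M_1\to M_2$ \underline{standard} if $f=\sigma_2\circ\Phi(\phi)\circ\sigma_1$, where $\phi:D_1\to M_2$ is an embedding inducing $\gamma$, and $\sigma_1:M_1\to\Phi(D_1)$ and $\sigma_2:\Phi(M_2)\to M_2$ are trace preserving isomorphisms inducing the identity on $K_0$.
Define standard maps $M_2\to M_1$ in the same way.
We claim that for each standard $f$, there is a standard $g$ such that $gf$ is as close as we like to the identity on a given finite set.

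Name the index sets so that $M_1=\Phi_K(D_1)$, $M_2=\Phi_I(D_2)$, and $f=\sigma_2\Phi_J(\phi)\sigma_1$.
Put $M=\Phi_I(M_1)=\Phi_{K\sqcup I}(D_1)$, and consider
$$
g_0=\Phi_{I\sqcup J}(\psi):\ \Phi_J(M_2)=\Phi_{I\sqcup J}(D_2)\longrightarrow\Phi_{I\sqcup J}(M_1)=\Phi_J(M).
$$
Then $g_0\Phi_J(\phi)=\Phi_J(\chi)$, where $\chi=\Phi_I(\psi)\phi:D_1\to M$ induces the same map on $K_0$ as the inclusion.
Let $D_0\subset D_1$ be finite dimensional, and let $J_0\subset J$ be finite.
Since $M\cong M_1$ has stable rank 1, there is a unitary $v$ in its unitization with $\chi=\Ad v$ on $D_0$.
Let $\pi:\Phi_J(D_1)\to\Phi_{K\sqcup I\sqcup J}(D_1)=\Phi_J(M)$ be the isomorphism induced by a bijection which fixes $J_0$.
Then $\sigma=\Phi_J(\Ad v)\pi$ is an isomorphism which is trivial on $K_0$, and it agrees with $\Phi_J(\chi)$ on $\Phi_{J_0}(D_0)$.
So $g=\sigma_1^{-1}\sigma^{-1}g_0\sigma_2^{-1}$ is standard, and $gf$ is the identity on $\sigma_1^{-1}(\Phi_{J_0}(D_0))$.
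These subalgebras have dense directed union, which proves the claim.

Applying the claim alternately on the two sides gives standard maps $f_1,g_1,f_2,g_2,\dots$ such that $g_nf_n$ and $f_{n+1}g_n$ are within $2^{-n}$ of the identity on increasing finite sets with dense union.
We choose each finite set to contain the image of the preceding one.
By Elliott's approximate intertwining, $(f_n)$ and $(g_n)$ converge to mutually inverse isomorphisms.
Every $f_n$ induces $\gamma$, and hence so does the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Classification}]
Write the two algebras as full corners $q_iM_iq_i$, and scale the traces so that $\Tr(q_i)=1$.
Theorem \ref{thm:Stable} lifts the given map to an isomorphism $f:M_1\to M_2$ with $[f(q_1)]=[q_2]$.
By stable rank 1, $f(q_1)$ and $q_2$ are unitarily equivalent.
Conjugate $f$ by such a unitary, and restrict to the corner.
\end{proof}

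\subsection{The dimension ring}

Equivalence of free presentations of abelian groups is studied in general in \cite{HM}.
We need a pointed version, which we prove directly.

\begin{lem}\label{lem:Groups}
For $i=1,2$, let $\mu_i$ be a surjection from a countable free abelian group $G_i$ onto the same unital subring $R\subset\R$.
Suppose the two kernels have the same rank $\nu$.
Then there is an isomorphism $\gamma:G_1\to G_2$ with $\mu_2\gamma=\mu_1$.
If $x_i\in G_i$ satisfy $\mu_i(x_i)=1$ and belong to bases, we can arrange that $\gamma(x_1)=x_2$.
\end{lem}
\begin{proof}
Recall that a pure subgroup of finite rank in a free abelian group is a direct summand.
If $\nu<\infty$, then $G_i\cong R\oplus\Z^\nu$, so $R$ is free.
The ring $R\cap\mathbb Q$ is then free as a group, so it is $\Z$, and $1$ belongs to a basis of $R$.
We can therefore choose splittings which send $1$ to $x_i$.

If $\nu=\infty$, we go back and forth, starting from $0$ or from $x_1\mapsto x_2$.
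Suppose $\gamma$ is defined between finitely generated summands $F_1$ and $F_2$, and that $F_1\oplus\Z x$ is a summand of $G_1$.
Choose $x'\in G_2$ with $\mu_2(x')=\mu_1(x)$, a finitely generated summand $F\supset F_2+\Z x'$, and a pure subgroup $K\subset\ker\mu_2$ of finite rank greater than that of $F$.
Counting dimensions modulo a prime $p$ shows that the image of $K$ in $G_2/F$ is not contained in $p(G_2/F)$.
As this holds for all $p$, the Smith normal form gives $x''\in K$ whose image belongs to a basis of $G_2/F$.
Then $F_2\oplus\Z(x'+x'')$ is a summand of $G_2$, and we put $\gamma(x)=x'+x''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Invariant}]
Clearly (1) implies (2).
If (2) holds, uniqueness of the trace gives $\nu(\cP^1_\bullet)=\nu(\cP^2_\bullet)$ and $R(\cP^1_\bullet)=tR(\cP^2_\bullet)$ for some $t>0$.
A unital subring $R\subset\R$ is recovered from $tR$ as $\{r\in\R:r(tR)\subset tR\}$, so (3) holds.
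Finally, (3) implies (1) by Lemma \ref{lem:Groups} with $x_i=[p_\star]$, and Theorem \ref{thm:Classification}.
\end{proof}

\begin{cor}
$\cA_0\otimes\cK$ has an automorphism which scales the trace by $t>0$ if and only if $t$ is a unit of $R(\cP_\bullet)$.
\end{cor}
\begin{proof}
The action on $K_0$ shows that $tR(\cP_\bullet)=R(\cP_\bullet)$ is necessary.
For the converse, apply Lemma \ref{lem:Groups} and Theorem \ref{thm:Stable} to $\mu$ and $t\mu$.
\end{proof}

\subsection{Examples}

\begin{ex}
In finite depth, $\nu(\cP_\bullet)=|V(\Gamma)|-\operatorname{rank}R(\cP_\bullet)$.
So $\cA_0$ is classified by the dimension ring and the number of vertices.
When all dimensions are integers, there is exactly one algebra for each number of vertices.
For instance, the fixed point algebras of the sign change $S_i\mapsto-S_i$ on $\cQ_n$, which appear in \cite{HP2}, are isomorphic for all finite $n\geq2$.
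\end{ex}

\begin{ex}
For Temperley-Lieb with modulus $\delta\geq2$, the map $\mu$ is evaluation at $\delta$ on $\Z[x]$.
Thus $R=\Z[\delta]$, while $\nu=0$ for transcendental $\delta$ and $\nu=\infty$ for algebraic $\delta$.
The algebras $\cA_0$ for two moduli $\delta,\delta'\geq2$ are therefore isomorphic if and only if $\Z[\delta]=\Z[\delta']$.
In particular, $\delta$ and $\delta+1$ always give the same algebra, although the towers have different indices.
\end{ex}

\end{document}
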